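\documentclass{amsart}
\usepackage{amssymb,amsthm}

\title{On the index of definable subgroups of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{abstract}
Corson extended Shelah's dichotomy for fundamental groups to quotients by analytic normal subgroups. We remove the assumption of normality: in the fundamental group of a connected, locally path connected Polish space, every analytic subgroup is open or has index continuum. More generally, every analytic subset has either countably many or continuum many left translates. We also remove normality from Corson's theorem on ascending chains, and Martin's axiom from his theorems on the center and the transfinite derived series. Finally, we show that the dichotomy fails, already for the trivial subgroup, among locally path connected separable metric spaces.
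\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a Peano continuum is either finitely generated or of cardinality $2^{\aleph_0}$. This theorem of Shelah \cite{Sh} was given a Baire category proof by Pawlikowski \cite{P}, and Conner and Corson \cite{CoCo} proved its analogue for first homology. Corson \cite{Co} found a common generalization by measuring the complexity of a subgroup inside the loop space. Call a subset of $\pi_1(X,x)$ open, closed, analytic, etc.\ if the set of loops representing its elements is so. By \cite[Theorems 3.13, 3.14]{Co}, if $X$ is path connected, locally path connected and Polish, then an analytic \emph{normal} subgroup of $\pi_1(X,x)$ is open or has index $2^{\aleph_0}$. In the first case the quotient is countable, and it is finitely generated if $X$ is compact. Theorem A of \cite{Co} is a list of instances of this result.

For an analytic subgroup which is not normal, the information in \cite[Theorem 3.16]{Co} comes from Burgess's theorem: the index is at most $\aleph_1$ or equal to $2^{\aleph_0}$. This allows the value $\aleph_1$ and says nothing about openness. One cannot pass to the normal core, since an open subgroup of the Hawaiian earring group can have trivial core \cite{FZ}. The later results in this area that we know of concern kernels of homomorphisms \cite{CS} or the homotopy relation itself \cite{W}.

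Section \ref{prelim} contains definitions and two lemmas on small loops. In Section \ref{orders} we prove the dichotomy for all analytic subgroups.

\begin{bigtheorem}\label{A}
Let $X$ be a path connected, locally path connected Polish space, and let $H\leq\pi_1(X,x)$ be analytic, or just universally measurable. Exactly one of the following holds:
\begin{enumerate}
\item $H$ is open and has countable index.
\item There is a Cantor set of loops representing pairwise distinct cosets of $H$, and so $H$ has index $2^{\aleph_0}$.
\end{enumerate}
If $X$ is compact and (1) holds, then $\pi_1(X,x)$ is generated by $H$ together with finitely many elements.
\end{bigtheorem}

The proof also covers all the nice pointclasses with the Baire property considered in \cite{Co}. As in \cite{P} and \cite{Co}, we apply Mycielski's theorem to a compact family of infinite products of small loops. In those papers the factors come in a fixed order. Deleting one factor multiplies the product by a conjugate of its inverse, which is why normality is needed. We let the order of the factors vary too, together with a marker saying where the product starts. Moving the marker cancels the conjugating element.

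In Section \ref{translates} we treat subgroups whose definitions are more complicated than analytic. The first item below removes every algebraic hypothesis from the analytic set.

\begin{bigtheorem}\label{B}
Let $X$ be as in Theorem \ref{A} and $G=\pi_1(X,x)$. The conclusion of Theorem \ref{A} holds for each of the following subgroups:
\begin{enumerate}
\item the stabilizer $\{g:gA=A\}$ of an analytic subset $A\subseteq G$;
\item the normalizer of an analytic subset of $G$;
\item the term $Z_\alpha(G)$ of the upper central series, for $\alpha<\omega_1$;
\item the centralizer of an arbitrary subset of $G$;
\item any term, of arbitrary ordinal index, of the derived series or the lower central series;
\item the intersection of any family of subgroups from this list.
\end{enumerate}
In particular, the number of left translates of an analytic subset is countable or $2^{\aleph_0}$, and so is the number of its conjugates.
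\end{bigtheorem}

For Peano continua, the cases of the center and of the derived subgroups $G^{(\alpha)}$ with $\alpha<2^{\aleph_0}$ were obtained in \cite[Proposition 7.2]{Co} from Martin's axiom and the negation of the continuum hypothesis.

In Section \ref{chains} we prove the following, which for normal subgroups is \cite[Theorem B]{Co}.

\begin{bigtheorem}\label{C}
The fundamental group of a Peano continuum is not the union of a strictly increasing sequence of analytic subgroups.
\end{bigtheorem}

The last two sections rule out two natural strengthenings. Theorem \ref{A} implies that Borel homomorphisms from $\pi_1(X,x)$ to the infinite symmetric group are continuous. In Section \ref{homs} we show that this fails for general Polish target groups. In Section \ref{incomplete} we show that neither Theorem \ref{B} nor \cite[Theorem A]{Co} extends from Polish spaces to separable metrizable ones.

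\begin{bigtheorem}\label{D}
Every nontrivial divisible abelian group of cardinality at most $2^{\aleph_0}$ is the fundamental group of a path connected, locally path connected separable metrizable space which is not semilocally simply connected.
\end{bigtheorem}

Thus every infinite cardinal up to $2^{\aleph_0}$ is the order of the fundamental group of such a space. All our results are theorems of \textbf{ZFC}. ``Countable'' includes finite.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a path connected, locally path connected metrizable space, $x\in X$, and $G=\pi_1(X,x)$. Following \cite{Co}, $L_x$ is the space of loops at $x$ with the $\sup$ metric, and topological adjectives applied to $A\subseteq G$ refer to $\bigcup A=\{l\in L_x:[l]\in A\}$. Concatenation and reversal of loops are continuous. Hence the cosets of an open subgroup are open, so that an open subgroup is closed, and has countable index if $X$ is separable.

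When $X$ is Polish we use the following facts from \cite[Theorem 3.10]{Co}. Countable subgroups of $G$ are analytic. If $H$ and $K$ are analytic subgroups then so are $\langle H,K\rangle$ and $[H,K]$. If $f:(Y,y)\to(X,x)$ is continuous and $Y$ is Polish then $f_*\pi_1(Y,y)$ is analytic.

\begin{definition}
A subset $B$ of a metrizable space $Z$ is \textbf{Baire regular} (respectively \textbf{measure regular}) if for every continuous $f:\{0,1\}^\omega\to Z$ the set $f^{-1}(B)$ has the Baire property (respectively is universally measurable).
\end{definition}

Both classes are $\sigma$-algebras, are preserved by continuous preimages, and contain the Borel sets. In Polish spaces both contain the analytic sets \cite{Ke}, and the second contains the universally measurable sets. Members of a nice pointclass with the Baire property, in the sense of \cite{Co}, are Baire regular. We fix either one of the two notions and call it \textbf{regular}.

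For a path $p$ starting at $x$ and a neighborhood $U$ of $p(1)$, let
\[
\pi(p,U)=\{[p*l*p^{-1}]: l\text{ is a loop in }U\text{ based at }p(1)\}\leq G.
\]
This subgroup depends only on $U$ and the homotopy class of $p$, and it does not change when $p$ is prolonged inside $U$. The next lemma is known (see \cite[Section 3]{TPM}); we include the short proof.

\begin{lemma}\label{open}
A subgroup $H\leq G$ is open if and only if for every path $p$ starting at $x$ there is a neighborhood $U$ of $p(1)$ with $\pi(p,U)\leq H$.
\end{lemma}

\begin{proof}
Necessity follows from the continuity of $l\mapsto p*l*p^{-1}$ at the constant loop. For sufficiency let $[k]\in H$. For each $t\in[0,1]$ choose an open $U\ni k(t)$ with $\pi(k|_{[0,t]},U)\leq H$, and consider the component of $t$ in $k^{-1}(U)$. A Lebesgue number for this cover of $[0,1]$ gives $0=t_0<\dots<t_m=1$ and open sets $U_i\supseteq k([t_{i-1},t_i])$ with $\pi(k|_{[0,t_{i-1}]},U_i)\leq H$.

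For $0<i<m$ let $V_i$ be the path component of $k(t_i)$ in $U_i\cap U_{i+1}$, which is open. Any $k'\in L_x$ close enough to $k$ satisfies $k'([t_{i-1},t_i])\subseteq U_i$ and $k'(t_i)\in V_i$. Let $r_i$ be a path in $V_i$ from $k(t_i)$ to $k'(t_i)$, and let $r_0,r_m$ be constant. Then
\[
[k'][k]^{-1}=\prod_{i=1}^m\bigl[k|_{[0,t_{i-1}]}*r_{i-1}*k'|_{[t_{i-1},t_i]}*r_i^{-1}*(k|_{[0,t_i]})^{-1}\bigr].
\]
The $i$th factor lies in $\pi(k|_{[0,t_{i-1}]},U_i)$, so $[k']\in H$.
\end{proof}

The following is a relative form of the finite generation argument of Cannon and Conner \cite[Theorem 7.3]{CC}.

\begin{lemma}\label{generation}
Suppose $X$ is compact. For each $y\in X$ let $p_y$ be a path from $x$ to $y$ and $U_y$ a neighborhood of $y$. Then $G$ is generated by a finite set together with finitely many of the subgroups $\pi(p_y,U_y)$.
\end{lemma}

\begin{proof}
We may assume that each $U_y$ is open and path connected. Take a finite cover $\mathcal V$ by nonempty path connected open sets such that the union of any two intersecting members lies in some $U_y$. For $V\in\mathcal V$ choose a path $q_V$ from $x$ to a point of $V$, taking $q_V$ constant for one $V$ containing $x$. By subdividing loops we see that $G$ is generated by the elements $[q_V*c*q_{V'}^{-1}]$, where $V\cap V'\neq\emptyset$ and $c$ is a path in $V\cup V'$ from $q_V(1)$ to $q_{V'}(1)$.

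For each such pair $(V,V')$ fix $y$ with $V\cup V'\subseteq U_y$, and paths $e,e'$ in $U_y$ from $y$ to $q_V(1),q_{V'}(1)$. Then
\[
[q_V*c*q_{V'}^{-1}]=[q_V*e^{-1}*p_y^{-1}]\,[p_y*e*c*e'^{-1}*p_y^{-1}]\,[p_y*e'*q_{V'}^{-1}].
\]
The outer factors depend only on the pair, and the middle one is in $\pi(p_y,U_y)$.
\end{proof}

We need Mycielski's theorem in its category form \cite[19.1]{Ke} and its measure form \cite{My}.

\begin{theorem*}[Mycielski]
Let $Z$ be a nonempty perfect Polish space and $\mu$ a nonatomic Borel probability measure on $Z$. If $R\subseteq Z\times Z$ is meager, or is $(\mu\times\mu)$-null, then there is a Cantor set $C\subseteq Z$ with $(\xi,\eta)\notin R$ for all distinct $\xi,\eta\in C$.
\end{theorem*}

\section{Orders and cosets}\label{orders}

In this section we construct the family of loops used in the proofs of Theorems \ref{A}, \ref{B} and \ref{C}.

Let $\Omega$ be the set of pairs $\xi=(\prec,\varepsilon)$, where $\prec$ is a strict linear order on $\omega=\{0,1,2,\dots\}$ and $\varepsilon=(\varepsilon_n)_{n\geq1}$ is a sequence of zeros and ones. With the product topology $\Omega$ is a Cantor set. An index $n\geq 1$ is \textbf{active} in $\xi$ if $0\prec n$ and $\varepsilon_n=1$.

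For $n\geq1$ we define two homeomorphisms of $\Omega$. The map $\sigma_n$ changes the value of $\varepsilon_n$. The map $\tau_n$ interchanges the positions of $0$ and $n$ in the order and leaves $\varepsilon$ alone. An \textbf{$n$-triple} is a set $\{\xi,\sigma_n\xi,\tau_n\xi\}$ with $n$ active in $\xi$.

Let $\nu$ be the product of the uniform measures on $[0,1]^\omega\times\{0,1\}^{\omega\setminus\{0\}}$. Almost every point $(t,\varepsilon)$ determines an element of $\Omega$ by setting $m\prec n$ when $t_m<t_n$. Let $\mu$ be the image of $\nu$; it is nonatomic. A subset of $\Omega$ or $\Omega\times\Omega$ is \textbf{negligible} if it is meager (when regular means Baire regular) or null for $\mu$ or $\mu\times\mu$ (when regular means measure regular).

\begin{lemma}\label{triples}
A regular set $B\subseteq\Omega$ which is not negligible contains an $n$-triple for all sufficiently large $n$.
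\end{lemma}

\begin{proof}
In the category case, $B$ is comeager in a nonempty set $U$ defined by prescribing the order on $\{0,\dots,N\}$ and the values $\varepsilon_1,\dots,\varepsilon_N$. For $n>N$ let $U_n$ consist of those $\xi\in U$ in which $\varepsilon_n=1$ and $n$ is the immediate successor of $0$ among $\{0,\dots,N,n\}$. Then $U_n$ is open and nonempty, and $\sigma_nU_n$ and $\tau_nU_n$ lie in $U$. Thus $B\cap\sigma_n^{-1}B\cap\tau_n^{-1}B$ is comeager in $U_n$, and any of its points in $U_n$ gives an $n$-triple in $B$.

In the measure case, let $\widetilde B$ be the set of $(t,\varepsilon)$ which determine an element of $B$. Call a set a box if it is defined by restricting finitely many $t_i$ to intervals and prescribing finitely many $\varepsilon_i$. Every measurable set is approximated in measure by finite disjoint unions of boxes. So there is a box $U$ with $\nu(U\setminus\widetilde B)<\nu(U)/4$. Let $J$ be its side in the coordinate $t_0$, and for $n$ beyond the restricted coordinates let $V_n=U\cap\{t_n\in J\}$. Then $\nu(V_n)=|J|\nu(U)$. Approximating $U\setminus\widetilde B$ by finite unions of boxes shows that $\nu(V_n\setminus\widetilde B)\to|J|\nu(U\setminus\widetilde B)$. Hence for large $n$
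\[
\nu(V_n\setminus\widetilde B)<\nu(V_n)/4.
\]

The maps $\sigma_n$ and $\tau_n$ lift to changing $\varepsilon_n$ and to interchanging $t_0$ with $t_n$. These lifts preserve $\nu$ and $V_n$. The set $W_n=V_n\cap\{t_0<t_n,\ \varepsilon_n=1\}$ has measure $\nu(V_n)/4$, and $W_n,\sigma_nW_n,\tau_nW_n$ are pairwise disjoint. If $B$ contained no $n$-triple, then almost every point of $W_n$, or one of its two images, would lie outside $\widetilde B$. This would give $\nu(V_n\setminus\widetilde B)\geq\nu(V_n)/4$, a contradiction.
\end{proof}

\begin{lemma}\label{family}
Let $p$ be a path from $x$ to $y$, let $(l_n)_{n\geq1}$ be loops at $y$ converging to the constant loop, and put $a_n=[p*l_n*p^{-1}]$. There is a continuous map $\xi\mapsto w_\xi$ from $\Omega$ to $L_x$ with the following property. If $K$ is any subgroup of $G$, and the elements $g_\zeta=[w_\zeta]$, for $\zeta$ in some $n$-triple, lie in one right coset of $K$, then $a_n\in K$.
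\end{lemma}

\begin{proof}
Given $\xi$, for $n\geq 1$ put
\[
s_n=\sum_{m\geq1,\ m\prec n}2^{-m},\qquad I_n=[s_n,s_n+2^{-n}].
\]
The intervals $I_n\subseteq[0,1]$ have disjoint interiors and are arranged according to $\prec$. Let $k_\xi$ be the loop at $y$ which traverses $l_n$ linearly on $I_n$ for each active $n$, and equals $y$ elsewhere. Each $s_n$ is continuous in $\xi$, and being active is a clopen condition. So if only the indices $n\leq N$ are used, the resulting map $\Omega\times[0,1]\to X$ is continuous. These maps converge uniformly as $N\to\infty$. Hence $w_\xi=p*k_\xi*p^{-1}$ is a loop depending continuously on $\xi$.

Suppose $n$ is active in $\xi$. Let $u,v\in G$ be the classes of the parts of $k_\xi$ before and after $I_n$, moved to $x$ along $p$. Then
\[
g_\xi=ua_nv,\qquad g_{\sigma_n\xi}=uv,\qquad g_{\tau_n\xi}=v.
\]
For the last equation, note that the active indices of $\tau_n\xi$ are exactly the active indices $m\succ n$ of $\xi$, and that their intervals $I_m$ have not moved. If the three elements lie in one right coset of $K$, then $u\in K$ and $ua_n\in K$, so $a_n\in K$.
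\end{proof}

We say that $H\leq G$ has \textbf{perfectly many cosets} if some Cantor set of loops represents pairwise distinct right cosets of $H$. By reversing loops one may equally use left cosets. The next theorem needs neither separability nor completeness.

\begin{theorem}\label{main}
Every regular subgroup $H\leq G$ is open or has perfectly many cosets.
\end{theorem}

\begin{proof}
Suppose $H$ is not open. Lemma \ref{open} gives $p$ and $(l_n)$ as in Lemma \ref{family} with $a_n\notin H$ for all $n$. The set
\[
R=\{(\xi,\eta)\in\Omega\times\Omega: g_\xi g_\eta^{-1}\in H\}
\]
is regular, and so is each section $\{\xi:(\xi,\eta)\in R\}$. By Lemma \ref{family} no section contains a triple, so by Lemma \ref{triples} every section is negligible. By the Kuratowski--Ulam theorem or Fubini's theorem, $R$ is negligible. Let $C$ be the Cantor set given by Mycielski's theorem. The loops $w_\xi$, $\xi\in C$, represent pairwise distinct right cosets. In particular $\xi\mapsto w_\xi$ is injective on $C$, so they form a Cantor set.
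\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The space $L_x$ is separable and metrizable, so open subgroups have countable index and $G$ has at most $2^{\aleph_0}$ elements. The alternative now follows from Theorem \ref{main}. The last assertion follows from Lemmas \ref{open} and \ref{generation}.
\end{proof}

Images of induced homomorphisms are seldom normal, and Theorem \ref{A} gives a relative version of Shelah's theorem.

\begin{corollary}
Suppose $X$ is Polish, $Y$ is any path connected Polish space, and $f:(Y,y)\to(X,x)$ is continuous. The index of $f_*\pi_1(Y,y)$ in $G$ is countable or $2^{\aleph_0}$. So is the cardinality of $\pi_1(X,Y,x)$ when $f$ is an inclusion, and the number of path components of $f^{-1}(x)$ when $f$ is a Serre fibration.
\end{corollary}

\begin{proof}
The image of $f_*$ is analytic, and the exact homotopy sequences identify the two sets with its set of cosets.
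\end{proof}

\section{Translates, normalizers and central series}\label{translates}

The stabilizer of an analytic set is defined by a $\Pi^1_2$ formula, and such sets are not provably regular. We get around this by evaluating the definition inside countable subgroups.

\begin{definition}
A subgroup $H\leq G$ is \textbf{testable} if for every countable $D\subseteq G\setminus H$ there are a countable subgroup $\Lambda_0\leq G$ and a subgroup $H(\Lambda)\leq G$ for each countable $\Lambda$ with $\Lambda_0\leq\Lambda\leq G$, such that:
\begin{enumerate}
\item[(a)] $H\cap\Lambda\subseteq H(\Lambda)$ and $D\cap H(\Lambda)=\emptyset$;
\item[(b)] the set of $(k_i)\in L_x^\omega$ with $[k_0]\in H(\langle\Lambda_0,[k_0],[k_1],\dots\rangle)$ is regular.
\end{enumerate}
\end{definition}

\begin{proposition}\label{testable}
Every testable subgroup is open or has perfectly many cosets.
\end{proposition}

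\begin{proof}
Suppose $H$ is testable and not open. Take $a_n\notin H$ and $g_\xi$ as in the proof of Theorem \ref{main}, and apply the definition to $D=\{a_n:n\geq1\}$. Let $\Theta$ be the countable group of homeomorphisms generated by all $\sigma_n$ and $\tau_n$. Put
\begin{align*}
\Lambda(\xi,\eta)&=\langle\Lambda_0\cup\{g_\eta\}\cup\{g_{\theta\xi}:\theta\in\Theta\}\rangle,\\
R&=\{(\xi,\eta):g_\xi g_\eta^{-1}\in H(\Lambda(\xi,\eta))\}.
\end{align*}
The set $R$ is regular by (b), applied to the sequence consisting of $w_\xi*w_\eta^{-1}$, then $w_\eta$, then the loops $w_{\theta\xi}$. By (a), $R$ contains every pair with $Hg_\xi=Hg_\eta$.

Fix $\eta$. The three members $\zeta$ of an $n$-triple lie in one $\Theta$-orbit, so they give the same group $\Lambda=\Lambda(\zeta,\eta)$. If all three pairs $(\zeta,\eta)$ were in $R$, Lemma \ref{family} would give $a_n\in H(\Lambda)$, contrary to (a). By Lemma \ref{triples} the section of $R$ at $\eta$ is negligible. Thus $R$ is negligible, and Mycielski's theorem finishes the proof as before.
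\end{proof}

\begin{lemma}\label{intersection}
If each member of a family of subgroups is open or has perfectly many cosets, then the same is true of their intersection.
\end{lemma}

\begin{proof}
If some member has perfectly many cosets then so does the intersection. Otherwise all members are open, hence closed. The intersection is then closed, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It suffices to show that each subgroup on the list is open or has perfectly many cosets. For (1)--(3) we verify testability. Observe that, once loops representing $\Lambda_0$ are fixed, the elements of $\langle\Lambda_0,[k_0],[k_1],\dots\rangle$ are the values of a fixed countable set of words, and each word defines a continuous map $L_x^\omega\to L_x$.

(1) For $d\in D$ choose $z_d\in G$ such that exactly one of $z_d$ and $dz_d$ lies in $A$. Let $\Lambda_0$ be generated by $D$ and the $z_d$, and let
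\[
H(\Lambda)=\{g\in\Lambda:(\forall z\in\Lambda)\,[z\in A\Leftrightarrow gz\in A]\}.
\]
This is a subgroup satisfying (a). The set in (b) is a countable Boolean combination of continuous preimages of $\bigcup A$, so it is regular.

(2) Repeat the argument for (1) with conjugation in place of left multiplication.

(3) Recall that $Z_0(G)=1$, that $g\in Z_{\beta+1}(G)$ if and only if $[g,z]\in Z_\beta(G)$ for all $z\in G$, and that unions are taken at limits. By induction,
\begin{equation}\label{restrict}
Z_\alpha(\Lambda')\cap\Lambda\subseteq Z_\alpha(\Lambda)\quad\text{whenever }\Lambda\leq\Lambda'.
\end{equation}
We claim that if $\alpha<\omega_1$ and $d\notin Z_\alpha(G)$, then $d\in\Lambda\setminus Z_\alpha(\Lambda)$ for some countable $\Lambda\leq G$. This is clear for $\alpha=0$. If $\alpha=\beta+1$, choose $z$ with $[d,z]\notin Z_\beta(G)$, and adjoin $d$ and $z$ to a subgroup which works for $[d,z]$ and $\beta$. If $\alpha$ is a limit, take the subgroup generated by those which work for $d$ and the ordinals below $\alpha$. In both cases \eqref{restrict} gives the claim.

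Let $\Lambda_0$ be generated by such subgroups for all $d\in D$, and let $H(\Lambda)=Z_\alpha(\Lambda)$. Then (a) follows from \eqref{restrict}. For (b), consider the set of $(k_i)$ for which a given word has its value in $Z_\beta(\langle\Lambda_0,[k_0],\dots\rangle)$. For $\beta=0$ it is analytic, because the trivial subgroup is. Successor and limit steps involve only countable intersections and countable unions of such sets. So it is regular for all $\beta\leq\alpha$.

(4) The centralizer of $[k]$ is analytic, as its loops form the preimage of the nullhomotopic loops under $l\mapsto l*k*l^{-1}*k^{-1}$. Apply Theorem \ref{main} and Lemma \ref{intersection}.

(5) Use transfinite induction, with Lemma \ref{intersection} at limits. If a term $H$ has perfectly many cosets, so does the next term. If $H$ is open, then the next term, $[H,H]$ or $[G,H]$, is analytic, and Theorem \ref{main} applies.

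(6) This follows from Lemma \ref{intersection}.
\end{proof}

\section{Ascending chains}\label{chains}

Theorem \ref{C} is contained in the following statement.

\begin{theorem}\label{chain}
Suppose $X$ is compact and $H_1\leq H_2\leq\cdots$ are regular subgroups with union $G$. Then $H_n=G$ for some $n$.
\end{theorem}

\begin{proof}
Let $p$ be a path from $x$ to $y$. We claim that $\pi(p,U)\leq H_n$ for some $n$ and some neighborhood $U$ of $y$. If not, choose loops $l_n$ at $y$ within distance $2^{-n}$ of $y$ such that $a_n=[p*l_n*p^{-1}]\notin H_n$, and apply Lemma \ref{family}. The regular sets $\{\xi:g_\xi\in H_m\}$ cover $\Omega$, so for some $m$ this set is not negligible. By Lemma \ref{triples} it contains an $n$-triple with $n\geq m$. Then $a_n\in H_m\leq H_n$, a contradiction.

By the claim and Lemma \ref{generation}, $G$ is generated by finitely many elements and finitely many subgroups, each of which lies in some $H_n$.
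\end{proof}

\begin{corollary}\label{relative}
Suppose $X$ is compact and $H\leq G$ is analytic. If $G$ is generated by $H$ and a countable set, then it is generated by $H$ and a finite set.
\end{corollary}

\begin{proof}
Enumerate the countable set as $g_1,g_2,\dots$ and apply Theorem \ref{chain} to the analytic subgroups $\langle H,g_1,\dots,g_n\rangle$.
\end{proof}

Unlike the index, the number of generators needed over $H$ can lie strictly between $\aleph_0$ and $2^{\aleph_0}$. Let $\mathfrak d$ be the least cardinality of a subset of $\omega^\omega$ which is cofinal in the pointwise order. It is uncountable, and consistently less than $2^{\aleph_0}$.

\begin{example}
The group $\Gamma=SL_2(\mathbb Z[1/2])$ is finitely presented, so it is the fundamental group of a finite connected complex $Y$. Let $X=Y^\omega$, so that $G=\Gamma^\omega$, and consider the closed subgroup $H=SL_2(\mathbb Z)^\omega$. We show that exactly $\mathfrak d$ elements are needed to generate $G$ over $H$.

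For $\gamma\in\Gamma$ let $|\gamma|$ be the least $n\geq0$ such that $2^n\gamma$ is integral. This function is symmetric and subadditive. If $G=\langle H,S\rangle$, the finite sums of the functions $i\mapsto|s_i|$, for $s\in S$, are therefore cofinal in $\omega^\omega$. So $S$ has at least $\mathfrak d$ elements.

Conversely, by the Smith normal form the level sets of $|\cdot|$ are the double cosets of $SL_2(\mathbb Z)$. Let $u_n=\left(\begin{smallmatrix}1&2^{-n}\\0&1\end{smallmatrix}\right)$. For $m<n$ we have $u_m=u_n(u_n^{-1}u_m)$ and $|u_n|=|u_n^{-1}u_m|=n$. Hence if $f\in\omega^\omega$ and $|g_i|<f(i)$ for all $i$, then $g\in Hu_fHu_fH$, where $u_f=(u_{f(i)})_i$. Letting $f$ run through a cofinal set, we see that $\mathfrak d$ elements suffice.
\end{example}

\section{Homomorphisms to Polish groups}\label{homs}

Call a homomorphism $\phi$ from $G$ to a topological group Borel, or continuous, if the map $l\mapsto\phi([l])$ on $L_x$ is so. Let $S_\infty$ be the symmetric group on $\omega$ with the topology of pointwise convergence.

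\begin{corollary}
Every Borel homomorphism $G\to S_\infty$ is continuous.
\end{corollary}

\begin{proof}
The preimage of an open subgroup is a Borel subgroup of countable index, so it is open by Theorem \ref{main}. The cosets of open subgroups form a basis of $S_\infty$.
\end{proof}

Borel homomorphisms between Polish groups are always continuous \cite[9.10]{Ke}, so one might expect to replace $S_\infty$ by any Polish group. This is not possible.

\begin{proposition}
There are a one-dimensional Peano continuum $X$, a Polish group $P$, and a Borel homomorphism $\pi_1(X,x)\to P$ which is not continuous.
\end{proposition}

\begin{proof}
For all $1\leq i\leq n$ attach to $[0,1]$ a circle of length $2^{-n}$ at the point $i/n$, and say that it has level $n$. Let $X$ be the result, with the path metric, and let $x=0$. Let $b_{n,i}$ be the class of the loop which goes along the interval, once around this circle, and back. The elements $c_n=b_{n,1}\cdots b_{n,n}$ have representatives converging to the nullhomotopic loop which goes from $0$ to $1$ and back.

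Collapsing the circles of level greater than $n$ gives a homomorphism $r_n$ from $G$ to the free group $F_n$ on the $b_{m,i}$ with $m\leq n$. For $1\neq w\in F_n$ put $\|w\|_n=2^{-n}+j/n$, where $j$ is the greatest length of a block of consecutive letters of the reduced word $w$ which is also a block of $c_n$ or $c_n^{-1}$. Put $\|1\|_n=0$. This function is symmetric. It is subadditive because the reduced form of $ww'$ is a prefix of $w$ followed by a suffix of $w'$. Let
\[
P=\Bigl\{(h_n)\in\prod_nF_n:\|h_n\|_n\to0\Bigr\},\qquad\|h\|=\sup_n\|h_n\|_n.
\]
The left invariant metric $\|h^{-1}h'\|$ is complete, and the finitely supported elements are dense. Conjugation by $h\in P$ is continuous: if $\|z\|<2^{-N}$ then $z_n=1$ for $n\leq N$, so $\|hzh^{-1}\|\leq\|z\|+2\sup_{n>N}\|h_n\|_n$. Thus $P$ is a Polish group.

We claim that $\|r_n(g)\|_n\to0$ for each $g\in G$. The reduced word $r_n(g)$ is a subsequence of $r_{n+1}(g)$. Fix such embeddings and let $W$ be the union, a linearly ordered set of letters. Say that $b_{m,i}^{\pm1}$ sits at $i/m$, and let the span of a subset of $W$ be the diameter of the set of points at which its letters sit. Each $r_n(g)$ is a subsequence of the list of circles traversed by one fixed loop representing $g$. By uniform continuity of this loop, for each $\delta>0$ there is a finite bound on the number of pairwise disjoint intervals of $W$ of span greater than $\delta$.

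If the claim fails, there are $\delta>0$ and infinitely many $n>1/\delta$ such that $r_n(g)$ has a block $B_n$ of span greater than $3\delta$ which is a block of $c_n^{\pm1}$. Let $J_n$ be its convex hull in $W$. For $m<n$ we have $J_n\cap B_m=\emptyset$, since all letters of $r_n(g)$ in $J_n$ have level $n$. So either $J_n$ misses $J_m$, or it lies between two consecutive letters of $B_m$. By Ramsey's theorem we may assume that the same case holds for all pairs. The first case contradicts the bound. In the second case all later $J_n$ lie in a single gap of $B_m$, and the part of $B_m$ on one side of this gap has span greater than $\delta$. The convex hulls of these parts are pairwise disjoint, which again contradicts the bound.

So $\phi(g)=(r_n(g))_n$ defines a homomorphism to $P$. Each $r_n$ is locally constant on $L_x$, being induced by a map to a finite graph. Since $\phi$ is the pointwise limit of its finite truncations, it is Borel. It is not continuous, because $\|\phi(c_n)\|\geq1$ for all $n$.
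\end{proof}

\section{Spaces which are not complete}\label{incomplete}

Examples 2 and 5 of \cite{Co} show that neither the regularity of $H$ nor the local path connectedness of $X$ can be omitted from Theorem \ref{A}. Completeness has served to make subgroups such as the trivial one regular. We now show that it is needed for this purpose, by alternately killing loops and restoring local path connectedness. In the next two lemmas all spaces are path connected, separable and metrizable, and $H_1$ is integral singular homology.

\begin{lemma}\label{discs}
Let $\psi:H_1(Y)\to\Gamma$ be a homomorphism to a divisible abelian group. Then $Y$ is a closed subspace of a space $Y'$ such that $\psi$ factors through $H_1(Y)\to H_1(Y')$, and every loop in $Y$ whose homology class is in $\ker\psi$ is nullhomotopic in $Y'$.
\end{lemma}

\begin{proof}
Regard $Y$ as a bounded subset of $\ell^2$. The maps $S^1\to Y$ with homology class in $\ker\psi$ form a separable metrizable space. This space embeds in the Hilbert cube, so it is the image of a subset $S$ of the Cantor set under a continuous map $s\mapsto\lambda_s$. Let $Y'\subseteq\ell^2\times\mathbb C\times\mathbb R\times\mathbb R$ consist of $Y\times\{(0,0,0)\}$ and the points
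\[
\bigl(r\lambda_s(z),\ (1-r)rz,\ 1-r,\ (1-r)s\bigr),\qquad s\in S,\ z\in S^1,\ 0\leq r<1.
\]
Each $\lambda_s$ bounds a disc in $Y'$. Let $h$ be the third coordinate. The open set $V=\{h>0\}$ is homeomorphic to the product of $S$ with an open disc. The open set $U=\{h<1\}$ retracts to $Y$, by dividing the first coordinate by $1-h$ and discarding the others. The path components of $U\cap V$ are punctured discs, and the retraction takes their core circles to the $\lambda_s$.

By the Mayer--Vietoris sequence, a class of $H_1(Y)$ which vanishes in $Y'$ is equal in $H_1(U)$ to a class coming from $U\cap V$. Applying the retraction, we see that it lies in $\ker\psi$. So $\psi$ descends to the image of $H_1(Y)$ in $H_1(Y')$, and extends to $H_1(Y')$ since $\Gamma$ is divisible.
\end{proof}

Obtaining local path connectedness by attaching small arcs is a known device; see \cite{CMRZZ}, where it is accompanied by an injectivity statement for $\pi_1$. We need injectivity on homology.

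\begin{lemma}\label{arcs}
Every space $Y$ is a closed subspace of a locally path connected space $Z$ such that $H_1(Y)\to H_1(Z)$ is injective.
\end{lemma}

\begin{proof}
Regard $Y$ as a totally bounded subset of $\ell^2$, and choose finite sets $E_0\subseteq E_1\subseteq\dots\subseteq Y$ with $E_k$ being $2^{-k}$-dense. Enumerate the triples $(k,a,b)$ with $a,b\in E_k$ and $0<|a-b|\leq2^{2-k}$. Let $(v_n)$ be orthonormal in $\ell^2$, and assign to the $n$th triple the open arc
\[
e_n=\{((1-t)a+tb,\ 2^{-k}t(1-t)v_n):0<t<1\}\subseteq\ell^2\times\ell^2.
\]
Let $Z$ be the union of $Y=Y\times\{0\}$ and the $e_n$. The arcs are disjoint and open in $Z$. We have $\diam e_n\leq5\cdot2^{-k}$, so $\diam e_n\to0$.

Given $y\in Y$, choose $a_k\in E_k$ within $2^{-k}$ of $y$. Consecutive points $a_k,a_{k+1}$ are equal or are joined by the arc of $(k+1,a_k,a_{k+1})$. So there is a path from $a_k$ to $y$ of diameter at most $5\cdot2^{-k}$. Consequently two points of $Y$ within $2^{-k}$ of each other are joined in $Z$ by a path of diameter at most $15\cdot2^{-k}$. Together with $\diam e_n\to0$ this shows that $Z$ is locally path connected.

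Let $l$ be a loop in $Y$ which is nullhomologous in $Z$. It is the boundary value of a map $f:\Sigma\to Z$, where $\Sigma$ is a compact connected orientable surface with one boundary circle. Take the genus to be minimal. Let $m_n$ be the midpoint of $e_n$. The complement of all the $m_n$ retracts onto $Y$, by sending each half-arc to its endpoint in $Y$. So it suffices to change $f$ off $\partial\Sigma$ so that it misses every $m_n$.

Choose a compact subsurface $P_n\subseteq f^{-1}(e_n)$, possibly empty or disconnected, whose interior contains $f^{-1}(m_n)$. If $C$ is one of its finitely many boundary circles, then $f(C)$ is an arc or a point. Hence $C$ bounds a disc $D_C$ in $\Sigma$: otherwise we could lower the genus by cutting along $C$, capping off, and keeping the component containing $\partial\Sigma$. The circles, for all $n$, are pairwise disjoint, so any two of the discs are disjoint or nested. Let $O$ be the union of their interiors. The complement of the discs belonging to one $P_n$ is connected, contains $\partial\Sigma$, and misses $\partial P_n$, so it misses $P_n$. It follows that $f^{-1}(m_n)\subseteq O$.

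A component $Q$ of $O$ is either the interior of a maximal disc, or the union of a strictly increasing sequence of discs $D_{C_i}$. In the second case every point of $\partial Q$ is the limit of a sequence of points $z_i\in C_i$, and $\diam f(C_i)\to0$, so $f(\partial Q)$ is a single point. In both cases $f|_{\partial Q}$ extends to a map $\overline Q\to f(\partial Q)$. Let $f'$ be given by these extensions on $O$ and by $f$ elsewhere.

To check that $f'$ is continuous it is enough to consider $z_j\to z\notin O$ with the $z_j$ in pairwise distinct components $Q_j$. There are $z_j'\in\partial Q_j$ with $z_j'\to z$, and $\diam f(\partial Q_j)\to0$, so $f'(z_j)\to f(z)$. Finally $f'(\Sigma)\subseteq f(\Sigma\setminus O)$ contains no $m_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\Gamma$ be the given group and $0\neq\gamma\in\Gamma$. Let $Y_0$ be the Hawaiian earring. Winding numbers give a surjection $H_1(Y_0)\to\mathbb Z^\omega$. The unit vectors extend, by $2^{\aleph_0}$ further elements, to a linearly independent subset of $\mathbb Z^\omega$. Since $\Gamma$ is divisible, there is therefore a surjection $\psi_0:H_1(Y_0)\to\Gamma$ sending the class of every circle of $Y_0$ to $\gamma$.

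Given $Y_k$ and $\psi_k:H_1(Y_k)\to\Gamma$, apply Lemma \ref{discs}, then Lemma \ref{arcs}, and use divisibility once more. We get a locally path connected space $Y_{k+1}$ containing $Y_k$ as a closed subspace, and $\psi_{k+1}:H_1(Y_{k+1})\to\Gamma$ compatible with $\psi_k$. The resulting surjections $\pi_1(Y_k)\to\Gamma$ are compatible, and the kernel of each is killed in $\pi_1(Y_{k+1})$. Thus $\varinjlim\pi_1(Y_k)\simeq\Gamma$.

By Hausdorff's theorem \cite{H}, a compatible metric on a closed subspace of a metrizable space extends to a compatible metric on the whole space. So $\bigcup_kY_k$ has a separable metric inducing the given topology on each $Y_k$. Let
\[
X=\{(y,t):t\geq0,\ y\in Y_{\lfloor t\rfloor}\}\subseteq\Bigl(\bigcup_kY_k\Bigr)\times[0,\infty).
\]
This space is path connected, separable and metrizable. If $(y',t')\in X$ is close to $(y,t)\in X$ and $k=\lfloor t\rfloor$, then $y'\in Y_k$. We can move vertically from $(y',t')$ to $(y',t)$, and then to $(y,t)$ by a small path in $Y_k\times\{t\}$. So $X$ is locally path connected.

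The open set $\{t<k+1\}$ deformation retracts vertically onto $Y_k\times\{k\}$, and every compact subset of $X$ lies in one of these sets. Hence $\pi_1(X)\simeq\varinjlim\pi_1(Y_k)\simeq\Gamma$. All circles of $Y_0\times\{0\}$ represent $\gamma$, so $X$ is not semilocally simply connected.
\end{proof}

Spaces with countable fundamental group which are not semilocally simply connected also appear in \cite{KPZ}, again by way of the axiom of choice. Corson and Shelah \cite[Section 2]{CS} discuss whether a locally path connected separable metric space must have uncountable fundamental group if some essential loop can be homotoped, fixing its base point, to be arbitrarily small. They give a positive answer in a setting without the full axiom of choice. Our construction with $\Gamma=\mathbb Q$ shows that in \textbf{ZFC} the answer is negative.

\end{document}
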